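\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=35mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{topsep=3pt,itemsep=2pt}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\pres}[1]{\langle #1\rangle}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}

\title{Chains of Finite Two-Complexes and Recursive Acyclic Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

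\begin{document}
\begin{abstract}
Bartholdi and Mikhailov showed that a two-complex $K$ starts arbitrarily long chains of
inclusions vanishing on $\pi_2$ exactly when it has an acyclic regular cover. They
obtained chains of finite complexes when $K$ itself is finite and acyclic. We obtain them
for every finite $K$ that has an acyclic regular cover with recursively presented deck
group, and we show that this condition is necessary for chains along which the image of
$\pi_1(K)$ does not change after the first step. Our chains have the least possible size up
to an additive constant: the chain of length $n$ arises by attaching $n$ discs, one at a
time, to a finite complex that does not depend on $n$. We also show that a finite
two-complex starts a finite chain of a given length if and only if it starts a recursive
one, and that an acyclic regular cover always yields a single infinite descending chain.
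\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A \emph{zero chain} of length $n$ over a two-complex $K$ is a sequence of two-complexes
\[
K=K_0\subsetneq K_1\subsetneq\cdots\subsetneq K_n
\]
in which all the maps $\pi_2(K_i)\to\pi_2(K_{i+1})$ vanish. We call it \emph{finite} if all
its terms are finite complexes. Zero chains arose from Whitehead's asphericity question,
since the union of an infinite ascending one is aspherical. That question has now been
answered positively by Bartholdi, Ionin, Kuzminskiy and Mikhailov \cite{BIKM}, so there is
no infinite ascending zero chain over a non-aspherical complex.

There can nevertheless be zero chains of every length. By a theorem of Bartholdi and
Mikhailov \cite[Theorem~A]{BM}, this happens exactly when $K$ has a connected acyclic
regular cover. Their chains are finite when $K$ is finite and acyclic, and then $K_n$ has at
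least $2^n$ cells unless $K$ is contractible. When $K$ is not acyclic the cover has
infinitely many sheets, and their construction in general attaches infinitely many cells
at the first step.

We prove a version of their theorem for finite complexes. Say that a zero chain has
\emph{constant kernel} if $\ker(\pi_1K\to\pi_1K_i)$ is the same for all $i\ge1$. The chains
of \cite{BM} have this property.

\begin{thmA}
For a finite two-complex $K$ the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $K$ has a connected acyclic regular cover whose deck group is recursively presented.
\item There is a finite two-complex $L\supseteq K$ such that, for every $n\ge1$, one can
attach $2$-cells $e_1,\dots,e_n$ to $L$ so that
\[
K\subsetneq L\cup e_1\subsetneq L\cup e_1\cup e_2\subsetneq\cdots\subsetneq
L\cup e_1\cup\dots\cup e_n
\]
is a zero chain with constant kernel.
\item There is a finite zero chain of length two over $K$ with constant kernel.
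\end{enumerate}
\end{thmA}

The cells in (2) depend on $n$, but $L$ does not. So the last term has $n+O(1)$ cells,
while the last term of any chain of length $n$ has at least $n$. This already improves
\cite{BM} when the deck group is trivial, for instance for their presentation complex of
$\mathrm{SL}(2,5)$. The deck group need not be finitely presented. For example, Theorem~A
applies to the quotient of a Bestvina--Brady level set \cite{BB} defined by an acyclic,
non-simply connected finite flag two-complex.

Condition (1) is a mild one. Call a connected acyclic regular cover of $K$ \emph{maximal}
if it is not properly covered by another one.

\begin{corB}
A finite two-complex $K$ satisfies the conditions of Theorem~A in each of the following
cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $K$ has a connected regular cover with $H_2(-;\Fp)=0$ for all primes $p$, whose deck
group is recursively presented or locally indicable.
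\item $K$ has a connected acyclic regular cover, and has fewer than $2^{\aleph_0}$ maximal
ones.
\end{enumerate}
\end{corB}

For a fixed length, and with no assumption on covers or kernels, the only obstacle to making
a chain finite is computability. A zero chain is \emph{recursive} if an algorithm describes
its cells and their attaching words; see the conventions below.

\begin{thmC}
Let $K$ be a finite two-complex and $n\ge1$. There is a finite zero chain of length $n$
over $K$ if and only if there is a recursive one. In that case there is a finite one in
which $K_{i+1}$ is obtained from $K_i$ by attaching a single $2$-cell, for $1\le i<n$.
\end{thmC}

Finally, chains of all lengths can be merged into one infinite chain, which descends
towards $K$. Here $K$ need not be finite.

\begin{thmD}
A two-complex $K$ has a connected acyclic regular cover if and only if it is the
intersection of a sequence of two-complexes $U_0\supsetneq U_1\supsetneq\cdots$ in which
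all inclusions are zero on $\pi_2$.

If $\pi_1(K)$ is finite and nontrivial, and $K\subset K'$ is an inclusion of two-complexes
that is zero on $\pi_2$, then the zero chains over $K'$ have bounded length.
\end{thmD}

So for the complex of $\mathrm{SL}(2,5)$, the order type of
$K\subset\cdots\subset U_1\subset U_0$ is the only one possible for an infinite chain that
starts at $K$ and has all inclusions zero on $\pi_2$.

Two questions remain open. We do not prove that \emph{every} finite two-complex with an
acyclic regular cover has finite zero chains of every length. By Corollary~B, a
counterexample would have a continuum of maximal acyclic regular covers, and we know no
finite two-complex that has two. We also do not know whether the second part of Theorem~D
holds for all non-aspherical $K$.

\subsection*{Previous work}
Finite zero chains of length two over a non-aspherical complex were found by Mikhailov
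\cite{Mikhailov}, and those of every length in \cite{BM}. From \cite{BM} we take the blocks,
the substitution of commutators for generators, the scheme of lengthening a chain by
transforming all its terms, and the use of compactness in the space of normal subgroups.
The other main input is Sapir's aspherical form \cite{Sapir} of Higman's embedding theorem.
It does not apply directly to our complexes, which are not aspherical.
Theorem~\ref{thm:model} deduces from it a version that controls $\pi_2$ for arbitrary
recursive presentations.

\subsection*{Outline of the proof}
\begin{itemize}
\item \textbf{(3)$\Rightarrow$(1)} (Section~\ref{sec:necessity}). The common kernel is
recursively enumerable and defines a cover without second homology. Its smallest normal
subgroup with locally indicable quotient is again recursively enumerable, and defines an
acyclic cover. The same section proves Corollary~B. The implication (2)$\Rightarrow$(3) is
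trivial.
\item \textbf{(1)$\Rightarrow$(2)} (Sections~\ref{sec:reduction}--\ref{sec:models}). In
Section~\ref{sec:reduction} we store a family of recursive chains in one recursive
presentation, so that killing one generator imposes all the relators of one step. We then
replace this presentation by a finite model; this also proves Theorem~C.
Section~\ref{sec:chains} constructs recursive chains from an acyclic cover and proves
Theorem~D. Section~\ref{sec:models} constructs the finite model. We cut every relator into
six triangles, and the triangles in each of the six positions form an aspherical
presentation, to which Sapir's theorem applies.
\end{itemize}

\subsection*{Conventions}
Complexes are connected CW-complexes, and two-complexes have dimension at most two. For
$N\trianglelefteq\pi_1(K)$, the corresponding regular cover is $K_N$. We put
$[u,v]=uvu^{-1}v^{-1}$, and identify $\pi_2$ with $H_2$ of the universal cover.

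We identify a presentation with its complex; relators carry labels and may be repeated.
Eliminating a generator by means of a relator in which it occurs once is a homotopy
equivalence. Collapsing a maximal tree replaces $K$ by a presentation $\pres{S\mid R}$, and
attaching the same generators and relators to $K$ or to this presentation gives compatible
homotopy equivalences. So we assume $K=\pres{S\mid R}$, and write $G=\pi_1(K)$.

An \emph{extension} of $K$ is a presentation obtained by adding \emph{extra} generators and
relators. For $K$ finite, it is \emph{recursive} if these are labelled by decidable subsets
of $\N$ and each relator can be computed from its label. A zero chain is recursive if its
terms are recursive extensions and the inclusions preserve labels; here we allow consecutive
terms to be equal. A subgroup of $G$ is \emph{recursively enumerable} (r.e.)\ if the set of
words representing its elements is. Thus $N\trianglelefteq G$ is r.e.\ if and only if $G/N$
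is recursively presented.

\section{Preliminaries}\label{sec:prelim}

\subsection{Neutral maps}
Given maps $Z\leftarrow X\to Y$, we write $Z\cup_XY$ for their homotopy pushout.

\begin{definition}
A map $f\colon X\to Y$ is \emph{generating} if $f_*\pi_2(X)$ generates $\pi_2(Y)$ as a
$\Z[\pi_1Y]$-module. It is \emph{neutral} if, for every map from $X$ to an aspherical
complex $Z$ of any dimension, $Z\cup_XY$ is aspherical and
$\pi_1(Z)\to\pi_1(Z\cup_XY)$ is injective.
\end{definition}

\begin{lemma}\label{lem:neutral}\
\begin{enumerate}[label=\textup{(\alph*)}]
\item A composite of generating maps is generating. If $f$ is generating and $gf$ is zero
on $\pi_2$, then $g$ is zero on $\pi_2$.
\item Homotopy equivalences and composites of neutral maps are neutral. If $X\to Y$ is
neutral and $X\to X'$ is any map, then $X'\to X'\cup_XY$ is neutral.
\item A neutral map is generating, and is injective on $\pi_1$.
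\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because induced maps on $\pi_2$ are equivariant. Part (b) follows by pasting
homotopy pushouts.

For (c) we may assume that the map is an inclusion $X\subset Y$. Attach cells of dimension
at least three to $X$ to obtain an aspherical complex $Z$, and put $W=Z\cup Y$. Then
$\pi_1(X)=\pi_1(Z)$ injects into $\pi_1(W)=\pi_1(Y)$. Let $X^*\subset\widetilde Y$ and
$Z^*\subset\widetilde W$ be the preimages of $X$ and $Z$ in the universal covers. Since
$\widetilde W$ and the components of $Z^*$ are contractible, excision gives
$H_2(\widetilde Y,X^*)=H_2(\widetilde W,Z^*)=0$. Hence $H_2(X^*)\to\pi_2(Y)$ is onto, and
the components of $X^*$ are the translates of one copy of $\widetilde X$.
\end{proof}

We shall repeatedly use the following fact \cite{ScottWall}. A graph of aspherical spaces
whose edge maps are injective on $\pi_1$ is aspherical, and its vertex groups embed in its
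fundamental group. Part (c) of the next lemma is the first rule of \cite[\S5]{BM}.

\begin{lemma}\label{lem:moves}
Each of the following operations on a presentation $X$ defines a neutral map.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Adding a set of generators.
\item Adding generators $t_i$ $(i\in I)$ and $y_j$ $(j\in J)$, and relations
$[y_j,t_{i(j)}]=r_j$ $(j\in J)$, where the $r_j$ are words in the generators of $X$.
\item Substituting a commutator $[a_z,b_z]$ of two new generators for each $z$ in a set of
generators.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X\to Z$ be a map with $Z$ aspherical. In (a) the pushout is a wedge of $Z$ with
circles. In (b) it is obtained from $Z\vee\bigvee_iS^1$ by attaching, for each $j$, a
cylinder along the loops $t_{i(j)}$ and $r_jt_{i(j)}$. Both have infinite order in
$\pi_1(Z)*F(t_i:i\in I)$, so the pushout is a graph of spaces as above. Operation (c) is an
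instance of (b), followed by the elimination of the generators $z$.
\end{proof}

\subsection{Good subgroups}
As in \cite{BM}, call $M\trianglelefteq G$ \emph{good} if $H_2(K_M;\Fp)=0$ for every prime
$p$. Since $H_2(K_M)$ is free abelian, this means that $H_2(K_M)=0$ and that $H_1(K_M)$ is
torsion-free.

A group is \emph{locally indicable} if each of its nontrivial finitely generated subgroups
maps onto $\Z$. This class is closed under subgroups, direct products and extensions. So
every group $M$ has a smallest normal subgroup $\lambda(M)$ with locally indicable quotient,
and $\lambda(M)$ is characteristic. Its use to produce acyclic covers goes back to Adams
\cite{Adams}; see also \cite[\S2.4]{Ivanov}.

\begin{lemma}\label{lem:adams}
If $M$ is good, then $K_{\lambda(M)}$ is acyclic.
\end{lemma}
\begin{proof}
Howie and Schneebeli \cite{HS} proved that if $X'\to X$ is a regular covering of
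two-complexes with locally indicable deck group and $H_2(X;\Fp)=0$, then $H_2(X';\Fp)=0$.
Hence $N=\lambda(M)$ is good, and $N/[N,N]$ is torsion-free. So $M/[N,N]$ is locally
indicable, which forces $N=[N,N]$.
\end{proof}

In particular, the maximal acyclic regular covers are the $K_N$ with $N$ a minimal good
subgroup.

\section{Proof of \texorpdfstring{$(3)\Rightarrow(1)$}{(3) implies (1)} and of Corollary B}
\label{sec:necessity}

In this section $K$ is finite.

\begin{lemma}\label{lem:re}
If $M\trianglelefteq G$ is r.e., then so is $\lambda(M)$.
\end{lemma}
\begin{proof}
Put $N_0=1$. Let $N_{j+1}$ be generated by the finitely generated subgroups of $M$ whose
image in $M/N_j$ has finite abelianization. This defines an ascending sequence of normal
subgroups, and by induction they lie in $\lambda(M)$. Let $N$ be their union.

For $h_1,\dots,h_d\in M$, the image of $\pres{h_1,\dots,h_d}$ in a quotient of $M$ has
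finite abelianization if and only if there are $d$ words in the $h_i$ that are trivial in
the quotient and have a nonsingular matrix of exponent sums. If such words exist for $M/N$,
they exist for some $M/N_j$, and then all $h_i$ lie in $N$. So $M/N$ is locally indicable
and $N=\lambda(M)$. The same criterion enumerates $N_{j+1}$ from enumerations of $M$ and
$N_j$, uniformly in $j$.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$]
Let $K\subset K_1\subset K_2$ be the chain and $M$ the common kernel. It is r.e.\ because
$\pi_1(K_1)$ is finitely presented. Both $\widetilde K_1$ and $\widetilde K_2$ contain $K_M$
as a subcomplex, and the lift $\widetilde K_1\to\widetilde K_2$ of the inclusion is the
identity on $K_M$. This lift is zero on $H_2(-;\Fp)=\pi_2\otimes\Fp$. On the other hand,
$H_2(K_M;\Fp)\to H_2(\widetilde K_2;\Fp)$ is injective, as there are no $3$-cells. So $M$
is good, and Lemmas~\ref{lem:adams} and~\ref{lem:re} show that $K_{\lambda(M)}$ is the
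required cover.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
If $G$ has a good subgroup, then either some minimal good subgroup is r.e., or there are
$2^{\aleph_0}$ minimal good subgroups.
\end{lemma}
\begin{proof}
Let $F$ be the free group on $S$, and regard normal subgroups of $G$ as points $M$ of the
compact space $\{0,1\}^F$. The set $\cG$ of good subgroups is defined by two kinds of
conditions. The first kind says that $M$ contains $R\cup\{1\}$ and is closed under products,
inverses and conjugation. The second kind consists of the tests of \cite[\S3]{BM}. For each
prime $p$ and each $v\in\Fp[F]^R$, with boundary $\partial v\in\Fp[F]^S$ given by Fox
derivatives, the test says that if $\partial v$ vanishes modulo $M$ then so does $v$. Each
condition is a Boolean combination of finitely many statements ``$w\in M$'', and an
algorithm can list all of them.

Thus $\cG$ is closed. It therefore contains the intersection of each of its nonempty
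chains, so every good subgroup contains a minimal one. For finite $E\subset F$ put
\[
\cG(E)=\{M\in\cG: M\cap E=\varnothing\}.
\]
By compactness, $\cG(E)$ is empty if and only if finitely many of the conditions already
contradict $M\cap E=\varnothing$. So the sets $E$ with $\cG(E)=\varnothing$ can be
recursively enumerated.

Suppose that some $\cG(E)$ contains exactly one minimal good subgroup $N$. Then every member
of $\cG(E)$ contains $N$. Hence $N=\{w:\cG(E\cup\{w\})=\varnothing\}$, which is r.e.

Otherwise each nonempty $\cG(E)$ contains distinct minimal good subgroups $N_0,N_1$. No good
subgroup lies in $N_0\cap N_1$, so by compactness $\cG(E')=\varnothing$ for some finite $E'$
disjoint from $N_0\cap N_1$. Put $E_i=E\cup(E'\smallsetminus N_i)$. The subsets $\cG(E_0)$
and $\cG(E_1)$ of $\cG(E)$ are nonempty, and they are disjoint because
$E'\subset E_0\cup E_1$. Iterating from $E=\varnothing$ gives a binary tree of compact sets.
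The intersections along its branches are nonempty and pairwise disjoint, and each contains a
minimal good subgroup.
\end{proof}

\begin{proof}[Proof of Corollary B]
We verify (1). In case (a), let $K_M$ be the given cover, so that $K_{\lambda(M)}$ is
acyclic. If $M$ is r.e., so is $\lambda(M)$. If $G/M$ is locally indicable, then
$\lambda(M)=\lambda(G)$ by the closure properties of the class, and $\lambda(G)$ is r.e. In
case (b), apply Lemma~\ref{lem:dichotomy}.
\end{proof}

\section{Reduction to recursive chains}\label{sec:reduction}

The following theorem is proved in Section~\ref{sec:models}.

\begin{theorem}[Finite models]\label{thm:model}
Let $X$ be a recursive extension of a finite presentation $K$. There are a finite extension
$L$ of $K$ and a neutral cellular map $X\to L$ that is the identity on~$K$.
\end{theorem}

\begin{proposition}\label{prop:reduction}
Let $K$ be finite. Suppose that, for each $n$ in a decidable set, we are given a recursive
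zero chain $K=P_{n,0}\subset P_{n,1}\subset\cdots\subset P_{n,n}$, and that one algorithm
describes all these chains. Then there is a finite extension $L$ of $K$ with the following
property. For each such $n$, there are $2$-cells $e_1,\dots,e_n$ attached to $L$ such that
the complexes $K_i=L\cup e_1\cup\dots\cup e_i$ form a zero chain over $K$, and
\[
\ker(G\to\pi_1K_i)=\ker(G\to\pi_1P_{n,i})\qquad(1\le i\le n).
\]
\end{proposition}
\begin{proof}
\emph{One presentation for all chains.} Take the extra cells of different chains to be
disjoint. Let $X$ be obtained from $K$ by adding:
\begin{itemize}
\item the extra generators of all the $P_{n,n}$;
\item a generator $t_{n,i}$ for each $n$ and each $1\le i\le n$;
\item for each relator $r$ of $P_{n,i}$ that is not in $P_{n,i-1}$, a generator $y_r$ and
the relation $[y_r,t_{n,i}]=r$.
\end{itemize}
This extension is recursive. Let $f\colon X\to L$ be given by Theorem~\ref{thm:model}.

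\emph{Recovering a chain.} Fix $n$, and let $X_i$ be $X$ with the additional relators
$t_{n,1},\dots,t_{n,i}$. Define $P_{n,i}\to X_i$ to be the identity on $K$ and on the
generators. Send an extra $2$-cell $r$, first appearing in $P_{n,j}$, to the disc made of
the cell $[y_r,t_{n,j}]=r$ and two copies of the cell $t_{n,j}$. These maps are compatible
as $i$ varies.

They are also neutral. Let $X_i'\subset X_i$ consist of $K$, the generators of $P_{n,i}$,
and the generators $t_{n,j}$ $(j\le i)$ and $y_r$ $(r\in P_{n,i})$ with their associated
relators. Eliminating these $t_{n,j}$ identifies $X_i'$ with the wedge of $P_{n,i}$ and the
circles $y_r$. Moreover $X_i$ is obtained from $X_i'$ by operations (a) and (b) of
Lemma~\ref{lem:moves}.

\emph{The finite chain.} Attach $e_j$ to $L$ along $f(t_{n,j})$. Then $K_i$ is the pushout
$X_i\cup_XL$, so $X_i\to K_i$ is neutral by Lemma~\ref{lem:neutral}(b). We obtain neutral
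maps $P_{n,i}\to K_i$ that commute with the inclusions and are the identity on $K$. They are
injective on $\pi_1$, which gives the equality of kernels. The inclusion $K\subset K_1$
factors through $P_{n,1}$, so it is zero on $\pi_2$. For $i\ge1$, the composite
$P_{n,i}\to K_i\subset K_{i+1}$ factors through $P_{n,i+1}$, so it is zero on $\pi_2$. Its
first map is generating, so $K_i\subset K_{i+1}$ is zero on $\pi_2$ by
Lemma~\ref{lem:neutral}(a).
\end{proof}

\begin{proof}[Proof of Theorem C]
Collapsing nested maximal trees turns a finite chain into a chain of finite presentations,
which is recursive. Conversely, apply Proposition~\ref{prop:reduction} to a single chain.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$, given Proposition~\ref{prop:chains}]
Apply Proposition~\ref{prop:reduction} to the chains of Proposition~\ref{prop:chains}.
\end{proof}

\section{Chains from an acyclic cover}\label{sec:chains}

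Here $K$ is any presentation, $K_N$ is an acyclic regular cover, and $Q=G/N$.

\begin{proposition}\label{prop:chains}
For every $n\ge1$ there is a zero chain of extensions
$K\subsetneq P_{n,1}\subset\cdots\subset P_{n,n}$ with $\ker(G\to\pi_1P_{n,i})=N$ for all
$i$. If $K$ is finite and $N$ is r.e., the chains are recursive and one algorithm describes
all of them.
\end{proposition}

The first assertion is in \cite{BM}, where the chains are built on the cells of $K_N$. The
word problem of $Q$ may be unsolvable, so we give a variant that works on $K$ and only needs
an enumeration of $N$.

\subsection{The block}
Let $\Sigma$ be the closed surface of genus three, presented as
$\pres{s_1,t_1,s_2,t_2,s_3,t_3\mid\prod_{h=1}^3[s_h,t_h]}$. We use the following case of
\cite[Theorem~5.3 and Lemma~6.1(iii)]{BM}.

\begin{theorem}[Bartholdi--Mikhailov]\label{thm:block}
There are a finite presentation $B$, on the $s_h,t_h$ and some \emph{internal} generators
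and with at least one relator, and a cellular map $b\colon\Sigma\to B$ that is the identity
on the $s_h,t_h$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $b$ is zero on $H_2$.
\item In any presentation $E$, choose a set of relators, each written as
$\prod_{h=1}^3[u_h,v_h]$. Replace each of them by the relators of $B$, with $u_h,v_h$
substituted for $s_h,t_h$ and with new internal generators. Call the result $E'$. Then the
map $E\to E'$ that is given by $b$ on the chosen $2$-cells, and is the identity elsewhere,
is generating.
\end{enumerate}
\end{theorem}

Since $B$ has no $3$-cells, (i) says that $b$ sends the $2$-cell of $\Sigma$ to the zero
chain.

\subsection{The operation \texorpdfstring{$T$}{T}}
Given an extension $P$ of $K$, map the free group on its generators to $Q$ by the natural
map on $S$ and trivially on the extra generators. We write $\cR$ for the kernel, whatever
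the current set of extra generators. Call $P$ \emph{admissible} if all its relators lie in
$\cR$. Then $G\to Q$ extends to $\pi_1(P)$, and the corresponding cover $\widehat P$
contains $K_N$. For admissible $P$, define $T(P)$ in four steps.
\begin{enumerate}[label=\textbf{\arabic*.}]
\item Substitute $[a_z,b_z]$ for every extra generator $z$.
\item Let $r$ be one of the resulting extra relators. Modulo $[\cR,\cR]$, it equals the
word in $S$ obtained by deleting the commutators $[a_z,b_z]$. This word represents an
element of $N$, and $N=[N,N]$. So there is an identity
\begin{equation}\label{eq:correction}
rc=\prod_{h=1}^q[u_h,v_h],\qquad q\ge1,\quad u_h,v_h\in\cR,
\end{equation}
in the free group on $S$ and the letters of $r$, where $c$ lies in the normal closure of $R$
in $F(S)$. Choose one such identity for each word $r$, and replace $r$ by its right side.
\item Add generators $p_1,\dots,p_{q-1}$, put $p_0=p_q=1$, and replace this relator by the
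$q$ relators $p_{h-1}[u_h,v_h]p_h^{-1}$. Then substitute a commutator of two new generators
for each of $p_1,\dots,p_{q-1}$. Every extra relator is now a product of three commutators
of elements of $\cR$, some of them possibly $[1,1]$.
\item Replace all the extra relators as in Theorem~\ref{thm:block}(ii).
\end{enumerate}
The extension $T(P)$ is admissible. The four steps define a map $\eta_P\colon P\to T(P)$
that is the identity on $K$ and is compatible with the homomorphisms to $Q$. Each extra
generator and relator is treated separately. So an inclusion $P\subset P'$ gives an
inclusion $T(P)\subset T(P')$, strict if the first one is, and $\eta_{P'}$ extends $\eta_P$.

\begin{lemma}\label{lem:T}
The map $\eta_P$ is generating, and its lift $\widehat P\to\widehat{T(P)}$ is zero on $H_2$.
If $K$ is finite and $N$ is r.e., then $T$ takes recursive extensions to recursive
extensions, effectively.
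\end{lemma}
\begin{proof}
Step 2 is a homotopy equivalence, because $c$ is null-homotopic in $K$. So is the first half
of Step 3. The two substitutions are neutral by Lemma~\ref{lem:moves}(c), and Step 4 is
generating by Theorem~\ref{thm:block}(ii). Hence $\eta_P$ is generating.

Each map $B\to T(P)$ occurring in Step 4 sends all generators into $\cR$, so it lifts to
$\widehat{T(P)}$. By Theorem~\ref{thm:block}(i), the lift of Step 4 therefore sends every
extra $2$-cell to the zero chain. So the image of a $2$-cycle of $\widehat P$ is a $2$-cycle
supported in $K_N$, and it vanishes because $H_2(K_N)=0$.

Only Step 2 involves a choice. If $N$ is r.e., then $\cR$ and the normal closure of $R$ can
both be enumerated, and we take the first identity \eqref{eq:correction} found by an
exhaustive search. The finitely many cells replacing a given cell of $P$ can then be
computed from it.
\end{proof}

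\subsection{Proof of Proposition~\ref{prop:chains}}
List the words in $S$ that represent elements of $N$, recursively if $N$ is r.e., and add
them to $K$ as relators. This gives an admissible extension $P_{1,1}\ne K$ with fundamental
group $Q$. The map $\pi_2(K)\to\pi_2(P_{1,1})$ factors through $H_2(K_N)=0$.

Suppose that the chain of length $n$ has been built, with admissible terms. Put
$P_{n+1,i}=T(P_{n,i})$ for $i\le n$. Let $P^+=P_{n+1,n+1}$ be obtained from $T(P_{n,n})$ by
adding all its extra generators, including the internal ones, as relators. These extensions
are admissible, and $N$ dies in them because it dies in the $P_{n,i}$. So all the kernels
equal $N$.

The inclusion $K\subset T(P_{n,1})$ factors through $P_{n,1}$, so it is zero on $\pi_2$. So
are the inclusions $T(P_{n,i})\subset T(P_{n,i+1})$, by Lemma~\ref{lem:neutral}(a) and the
compatibility of the maps $\eta$.

The group $\pi_1(P^+)$ is generated by $S$, hence equals $Q$. So
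$\pi_2(P^+)=H_2(\widehat{P^+})$, and the map induced by $P_{n,n}\to P^+$ on $\pi_2$ factors
as
\[
\pi_2(P_{n,n})\to H_2(\widehat{P_{n,n}})\to H_2(\widehat{T(P_{n,n})})\to\pi_2(P^+).
\]
The middle arrow is zero by Lemma~\ref{lem:T}. As $P_{n,n}\to T(P_{n,n})$ is generating, the
inclusion $T(P_{n,n})\subset P^+$ is zero on $\pi_2$. The statement on algorithms follows
from the last part of Lemma~\ref{lem:T}. \qed

\subsection{Proof of Theorem D}
A sequence $(U_j)$ as in the statement gives zero chains of every length over $K$, hence an
acyclic regular cover by \cite[Theorem~A]{BM}.

Conversely, let $U_j$ be the union of the complexes $P_{n,n-j}$ for $n>j$, glued along $K$.
These complexes strictly decrease, and their intersection is $K$. The group $\pi_1(U_j)$ is
the amalgam of the groups $\pi_1(P_{n,n-j})$ over their common subgroup $Q$. So in
$\widetilde U_j$ the preimage $K^*$ of $K$ consists of copies of $K_N$, and the preimage of
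$P_{n,n-j}$ consists of copies of its universal cover.

Let $z$ be a $2$-cycle of $\widetilde U_j$, and let $z_n$ be its part over the extra cells
of $P_{n,n-j}$. Then $\partial z_n$ is a cycle in $K^*$, so it bounds a chain $c_n$ in
$K^*$. The difference $z-\sum_n(z_n-c_n)$ is a $2$-cycle in $K^*$, hence zero. Thus the
images of the groups $\pi_2(P_{n,n-j})$ generate the module $\pi_2(U_j)$. For $j\ge1$ they
all die in $U_{j-1}$, which proves the first part.

For the second part, suppose that $K'$ has zero chains of every length. By \cite{BM} it has
an acyclic regular cover $D$. The deck group has finite cohomological dimension, so it is
torsion-free, and $K$ lifts to a subcomplex of $D$. The group $H_2(D,K)\cong H_1(K)$ is both
free abelian and finite, hence zero. We conclude as in \cite[\S1]{Ivanov}. By the theorem of
Gerstenhaber and Rothaus \cite{GR}, in the topological form of \cite{Howie}, an inclusion of
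two-complexes $K\subset D$ with $\pi_1(K)$ finite and $H_2(D,K)=0$ is injective on $\pi_1$.
Hence $\widetilde K$ is a subcomplex of $\widetilde D=\widetilde{K'}$, and $\pi_2(K)$
injects into $\pi_2(K')$. But $\pi_2(K)\ne0$, since $\pi_1(K)$ is finite and nontrivial.
This is a contradiction. \qed

\section{Construction of the finite models}\label{sec:models}

It remains to prove Theorem~\ref{thm:model}. We use the following result
\cite[Theorem~1.1]{Sapir}.

\begin{theorem}[Sapir]\label{thm:sapir}
Let $D$ be an aspherical presentation complex with finitely many generators and a recursive
set of relators. Then $\pi_1(D)$ embeds in the fundamental group of a finite aspherical
presentation complex.
\end{theorem}

We construct maps $X\to W\to W'\to W''\simeq L$. To check that the composite is neutral, we
fix an arbitrary map $X\to Z$ with $Z$ aspherical. The constructions do not depend on it.

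\subsection{Relators of length three}
Replace each extra relator $s_1^{\epsilon_1}\cdots s_q^{\epsilon_q}$ of $X$ by new
generators $p_0,\dots,p_q$ and the $q+2$ relations
\[
p_0p_0=p_0,\qquad
\begin{cases}p_{h-1}s_h=p_h&\text{if }\epsilon_h=1,\\
p_hs_h=p_{h-1}&\text{if }\epsilon_h=-1\end{cases}\quad(1\le h\le q),
\qquad p_qp_q=p_q.
\]
Eliminating $p_0,\dots,p_q$ in turn restores the original relator. So, up to a homotopy
equivalence fixing $K$, we may assume that
\[
X=\pres{g_k\ (k\in I)\mid R,\ \ g_{i(m)}g_{j(m)}=g_{k(m)}\ (m\in J)}.
\]
Here $I,J\subset\N$ are decidable, the three index functions are computable, and
$S=\{g_k:k\in I_0\}$ for a finite set $I_0\subset I$.

\subsection{Cutting a relator into six triangles}
We write $g_k=\alpha_k\beta_k^{-1}$, which turns each extra relator into a hexagon, and then
cone off each hexagon. For $m\in J$, the sides of the hexagon are
\[
(\sigma_{1,m},\dots,\sigma_{6,m})=
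\bigl(\alpha_{i(m)},\ \beta_{i(m)}^{-1},\ \alpha_{j(m)},\ \beta_{j(m)}^{-1},\
\beta_{k(m)},\ \alpha_{k(m)}^{-1}\bigr).
\]
Let $W$ be the extension of $K$ with extra generators $\alpha_k,\beta_k$ $(k\in I)$ and
$z_{l,m}$ $(l\in\Z/6,\ m\in J)$, and with extra relations
\begin{align}
g_k&=\alpha_k\beta_k^{-1}&&(k\in I_0),\label{eq:core}\\
z_{l,m}\,\sigma_{l,m}&=z_{l+1,m}&&(l\in\Z/6,\ m\in J).\label{eq:triangle}
\end{align}
Eliminate $z_{2,m},\dots,z_{6,m}$, and change variables by $\alpha_k=g_k\beta_k$. The
remaining relator with index $m$ becomes a conjugate of $g_{i(m)}g_{j(m)}g_{k(m)}^{-1}$. So
$W$ is homotopy equivalent, relative to $K$, to the wedge of $X$ with circles $\beta_k$ and
$z_{1,m}$. This defines the map $X\to W$. The pushout $Z\cup_XW$ is aspherical, with
fundamental group
\[
\Lambda=\pi_1(Z)*F(\beta_k,z_{1,m}:k\in I,\ m\in J).
\]

The extra generators of $W$ form eight \emph{families} $\alpha,\beta,z_1,\dots,z_6$. For
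fixed $l$, all the letters $\sigma_{l,m}$ come from one family $\gamma\in\{\alpha,\beta\}$.
Let $V_l\subset W$ consist of all generators in the three families $\gamma,z_l,z_{l+1}$,
together with the relations \eqref{eq:triangle} for this $l$.

\begin{lemma}\label{lem:pieces}
The complex $V_l$ is aspherical, each of its three families freely generates a free subgroup
of $\pi_1(V_l)$, and $\pi_1(V_l)\to\Lambda$ is injective.
\end{lemma}
\begin{proof}
We can eliminate either the family $z_{l+1}$ or the family $z_l$, and this leaves a rose on
the other two families. This proves the first two assertions. Now project $\Lambda$ onto
$F(\beta_k,z_{1,m})$ by killing $\pi_1(Z)$. This kills every $g_k$, so $\gamma_k$ maps to
$\beta_k$, and $z_{l,m}$ maps to $z_{1,m}$ times a word in the $\beta_k$. Thus the basis
$\{\gamma_k,z_{l,m}\}$ of $\pi_1(V_l)$ maps to a basis of $F(\beta_k,z_{1,m})$.
\end{proof}

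\subsection{Finitely many generators}
For each family $\phi$ take two new generators $a_\phi,b_\phi$, and substitute
\[
w_k(\phi)=b_\phi^{-k}a_\phi b_\phi^{k}
\]
for the member of $\phi$ with index $k$. This gives a map $W\to W'$, where $W'$ is an
extension of $K$ with sixteen extra generators. The subcomplex $V_l$ becomes the
subpresentation
\[
D_l=\pres{a_\phi,b_\phi\ (\phi=\gamma,z_l,z_{l+1})\mid
w_m(z_l)\,w_{\kappa(m)}(\gamma)^{\epsilon}=w_m(z_{l+1})\ (m\in J)},
\]
where $\sigma_{l,m}=\gamma_{\kappa(m)}^{\epsilon}$. It has six generators. Its set of
relators is recursive, since $m$ can be read off from the relator.

\begin{lemma}\label{lem:six}
The complexes $Z\cup_XW'$ and $D_l$ are aspherical. The groups $\pi_1(Z)$ and $\pi_1(D_l)$
inject into $\pi_1(Z\cup_XW')$.
\end{lemma}
\begin{proof}
Up to homotopy, $Z\cup_XW'$ is a star-shaped tree of spaces with centre $Z\cup_XW$. It has
one edge for each family $\phi$, with edge space the rose on $\phi$ and with outer vertex
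space the rose on $a_\phi,b_\phi$. The edge groups inject into $\Lambda$ by
Lemma~\ref{lem:pieces}. They inject into the outer vertex groups because the $w_k(\phi)$
freely generate a free group. So $Z\cup_XW'$ is aspherical, and its fundamental group
contains $\Lambda$, hence $\pi_1(Z)$.

In the same way $D_l$ is a tree of spaces with centre $V_l$ and with three of these edges
and outer vertices, so it is aspherical. Its central group is a subgroup of $\Lambda$, and
its edge groups and outer vertex groups are the same as in the larger tree. A reduced word
in the smaller tree of groups therefore stays reduced in the larger one. The normal form
theorem \cite{ScottWall} shows that $\pi_1(D_l)$ injects.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:model}}
By Theorem~\ref{thm:sapir} there are finite aspherical presentations $Y_1,\dots,Y_6$ and
cellular maps $D_l\to Y_l$ that are injective on $\pi_1$. Let $W''$ be the double mapping
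cylinder of
\[
W'\longleftarrow\bigsqcup_lD_l\longrightarrow\bigsqcup_lY_l.
\]
Then $Z\cup_XW''$ is a tree of spaces with centre $Z\cup_XW'$, edge spaces $D_l$ and outer
vertex spaces $Y_l$. By Lemma~\ref{lem:six} it is aspherical and its fundamental group
contains $\pi_1(Z)$. Since $X\to Z$ was arbitrary, $X\to W''$ is neutral.

Let $W_0\subset W'$ consist of all the generators, the relators $R$, and the relators coming
from \eqref{eq:core}. It is a finite extension of $K$. Every other $2$-cell of $W'$ lies in
exactly one $D_l$, so $W'$ is obtained by attaching $\bigsqcup_lD_l$ to $W_0$ along the
$1$-skeleta $D_l^{(1)}$. By pasting homotopy pushouts, $W''$ is homotopy equivalent,
relative to $W_0$, to the double mapping cylinder of
\[
W_0\longleftarrow\bigsqcup_lD_l^{(1)}\longrightarrow\bigsqcup_lY_l.
\]
Each $D_l^{(1)}$ is a rose with six petals, so this is a finite two-complex. Collapsing the
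six edges that join the base points gives a finite extension $L$ of $K$. The composite
$X\to W''\simeq L$ is neutral and is the identity on $K$, and it can be made cellular by a
homotopy relative to $K$. This proves Theorem~\ref{thm:model}, and with it Theorems~A
and~C. \qed

\begin{remark}
Recursiveness was needed only to apply Theorem~\ref{thm:sapir}. By Lemma~\ref{lem:six}, the
map $X\to W'$ is neutral for every countable extension $X$. So for \emph{every} finite $K$
with a connected acyclic regular cover, statement (2) of Theorem~A holds with a complex $L$
that has a finite $1$-skeleton, but possibly infinitely many $2$-cells.
\end{remark}

\end{document}
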